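\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title{Berry--Esseen Bounds and Optimal Bootstrap Accuracy\\ for Cube Root Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cattaneo, Jansson, and Nagasawa (2020) showed that a reshaped bootstrap is consistent for $M$-estimators with a Chernoff-type limit. This paper determines its accuracy. In every dimension, and uniformly over convex sets, the Chernoff-type approximation has error $n^{-1/3}$ up to logarithms, and the exponent cannot be improved. Apart from a remainder of that size, the bootstrap error is bounded above and below by multiples of the error in the estimated Hessian. If the population criterion has three or four derivatives, the bootstrap attains the exact minimax rates $n^{-1/5}$ and $n^{-2/7}$. With five derivatives, its distributional and coverage errors are at most $n^{-1/3}$ up to logarithms. We also show that the limit law always has a density, so the original consistency theorem holds uniformly over convex sets with no added assumption.
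\end{abstract}

\section{Introduction}

The maximum score estimator and the other estimators studied by Kim and Pollard (1990) and Seo and Otsu (2018) converge at a cube root rate to the maximizer of a Gaussian process with quadratic drift. The nonparametric bootstrap does not reproduce this limit (Abrevaya and Huang, 2005). Cattaneo, Jansson, and Nagasawa (2020, henceforth CJN) repaired it by replacing the drift of the bootstrap criterion with a quadratic form built from a Hessian estimator $\tilde H_n$. Their Theorem 1 says that the estimator and its reshaped bootstrap version have the same weak limit. It does not say how close the two distributions are, how the error depends on $\tilde H_n$, or whether another method could do better. This paper answers those questions.

The closest quantitative result is that of Han and Kato (2022). They obtained the rate $n^{-1/3}$, up to logarithms, for univariate isotonic regression, where the limit is a functional of Brownian motion. For general maximizers, Imaizumi and Otsu (2021) gave a Gaussian approximation under an eigenvalue condition on the covariance. Belloni, Fang, and Shen (2024) treated finite index sets. Their bound is of order $N^{-1/4}$ for $N$ summands, up to logarithms, and is divided by the correlation gap between a set and its complement, which vanishes on a continuum. In our problem about $N=n^{2/3}$ observations affect the localized criterion. We obtain the order $N^{-1/2}$ with no eigenvalue or gap condition.

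For \emph{rectangles}, the order $N^{-1/2}$ under unrestricted covariance was recently established by Lopes and Masini (2026) and Chernozhukov, Chetverikov, Kato, and Koike (2026), following Gao and Zhang (2026). Those results control the value of a maximum. Its location is a different matter: even after discretization, the event that the maximizer lies in a given set is a union of many polyhedra.

A bound of Berry--Esseen type also requires regularity of the limit law. Cattaneo, Cox, Jansson, and Nagasawa (2026) proved that its distribution function is continuous if the drift belongs locally to the reproducing kernel Hilbert space of the process. Aurzada and Helmer (2026) obtained a density for the maximizer, over a ball, of a process with stationary increments, a setting that excludes quadratic drift. For the limits arising in CJN, we remove the Hilbert space condition and prove Lipschitz bounds in total variation.

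Several of our tools are borrowed. Smoothing a maximum by a Gibbs measure follows Chatterjee (2005) and Chernozhukov, Chetverikov, and Kato (2013), and the calculus with independent draws from that measure comes from spin glass theory (Talagrand, 2011). Using the Gaussian part of a Lindeberg hybrid and closing with a recursive inequality is as in Bolthausen (1982) and Lopes (2022). Chernozhukov et al.\ (2026) also remove derivatives by integrating by parts against a Gaussian component. Shifting a maximizer by tilting its drift goes back to Groeneboom (1989). The main new ingredients are the bounds on double and triple near-ties in Lemma \ref{lem:ties} and their use in Lemmas \ref{lem:second} and \ref{lem:compare}.

Section \ref{sec:heur} explains the idea informally. Section \ref{sec:main} states the results, Section \ref{sec:ex} applies them to the four examples of CJN, and Section \ref{sec:concl} concludes. The theorems are proved in Section \ref{sec:proofs}.

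\section{Heuristics}\label{sec:heur}

In the canonical case, $n^{1/3}(\hat\theta_n-\theta_0)$ maximizes a process $X(s)$ that is a nearly quadratic drift plus independent jumps of size $n^{-1/3}$. Whether the maximizer lies in a set $A$ depends on the sign of $\sup_AX-\sup_{A^c}X$. For the maximum score estimator this difference lies on a lattice of span $n^{-1/3}$. Ties should then occur with probability of that order, which limits the accuracy of any approximation.

To reach this limit, we replace the maximizer by a draw with weights proportional to $e^{\beta X(s)}$, where $\beta$ is slightly smaller than $n^{1/3}$. We then exchange the summands for Gaussian ones, one at a time. Each exchange costs a third derivative. Two integrations by parts reduce that cost to the probabilities that two or three separated points are nearly tied for the maximum.

Such ties are rare because the limit process is rough. For every point $a$, a weighted sum of second differences of $X$ around $a$ has only logarithmic size, yet its covariance with $X(a)-X(b)$ is comparable to $|a-b|^{1/2}$ for every $b$. A small move in this direction therefore separates $a$ from all its competitors at once. Adding the directions attached to two points handles triple ties.

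\section{Main Result}\label{sec:main}

Let $z_1,\dots,z_n$ be a random sample, $n\ge3$, and for $\theta\in\Theta\subseteq\R^d$ let
\[
\hat M_n(\theta)=\frac1n\sum_{i=1}^nm_n(z_i,\theta),\qquad M_n(\theta)=\E[m_n(z,\theta)].
\]
The rate of convergence is $r_n=(nq_n)^{1/3}$, where $0<q_n\le1$. The canonical case has $m_n=m_0$ and $q_n=1$. Let $\hat\theta_n$ approximately maximize $\hat M_n$. Let $\hat M_n^*$ be the criterion computed from $n$ draws from the empirical distribution, and let $\tilde H_n$ be a symmetric matrix computed from the original sample. The reshaped bootstrap estimator $\tilde\theta_n^*$ of CJN approximately maximizes
\[
\tilde M_n^*(\theta)=\hat M_n^*(\theta)-\hat M_n(\theta)-\tfrac12(\theta-\hat\theta_n)^\top\tilde H_n(\theta-\hat\theta_n).
\]
Write $\nu_n$ for the law of $r_n(\hat\theta_n-\theta_0)$, and $\nu_n^*$ for the law of $r_n(\tilde\theta_n^*-\hat\theta_n)$ given the data. We use the total variation distance $\TV$ and the distance
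\[
\D(\nu,\nu')=\sup\{|\nu(A)-\nu'(A)|:A\subseteq\R^d\text{ convex and Borel}\}.
\]
The latter dominates the Kolmogorov distance for the vector and for each of its linear combinations. The usual measurability conventions for empirical processes are in force.

\begin{description}
\item[Condition G (Gaussian Limit)] $\cG_0$ is a continuous zero-mean Gaussian process on $\R^d$ with covariance kernel $\cC_0$, $\cG_0(0)=0$, and $\E[(\cG_0(s)-\cG_0(t))^2]=\gamma(s-t)$, where $\gamma(\tau s)=|\tau|\gamma(s)>0$ for $\tau\ne0$ and $s\ne0$.
\end{description}

Condition CRA of CJN implies Condition G, as Cattaneo et al.\ (2026) essentially observe. Indeed, rescaling $\delta_n$ in CRA(iv) gives homogeneity, and taking $\theta=\theta_0+\delta_nt$ there gives stationary increments.

Fix $K\ge2$ and let $\cH$ be the set of symmetric matrices with eigenvalues in $[1/K,K]$. For $H\in\cH$, let $\nu_H$ be the law of
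\[
S_H=\argmax_{s\in\R^d}\{\cG_0(s)+Q_H(s)\},\qquad Q_H(s)=-s^\top Hs/2.
\]
Define
\[
Q_n(s)=r_n^2[M_n(\theta_0+s/r_n)-M_n(\theta_0)],\qquad
\hat G_n(s)=r_n^2[\hat M_n(\theta_0+s/r_n)-\hat M_n(\theta_0)]-Q_n(s),
\]
and let $\cC_n$ be the covariance kernel of $\hat G_n$. For a kernel $\cC$ on a set $U$, put
\[
[\cC]_U=\sup_{s,s',t\in U,\ s\ne s'}\frac{|\cC(s,t)-\cC(s',t)|}{|s-s'|^{1/2}}.
\]
Throughout, $\ell=\log n$. In the theorems and their proofs, $c$ and $C$ are positive constants that depend only on $(d,K,\gamma)$.

\begin{description}
\item[Condition BE (Berry--Esseen)] For some $\eta_n$ and $B_n$ with $1\le B_n\le r_n\eta_n$:\newline
(i) The functions $q_nm_n(\cdot,\theta)$, $\theta\in\Theta$, are bounded by $B_n$. For $0<\epsilon<1$ and every finitely supported probability measure, they can be covered by $(K/\epsilon)^K$ balls of $L_2$-radius $\epsilon B_n$.\newline
(ii) $\Theta$ contains $\Theta_0=\{\theta:|\theta-\theta_0|\le1/K\}$, and for $\theta\in\Theta$ and $\theta'\in\Theta_0$,
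\[
q_n\E[(m_n(z,\theta)-m_n(z,\theta'))^2]\le K(|\theta-\theta'|\wedge1).
\]
(iii) $M_n(\theta)-M_n(\theta_0)\le-(|\theta-\theta_0|\wedge1)^2/K$ whenever $|\theta-\theta_0|\ge K/r_n$.\newline
(iv) For a symmetric $H_0$ with eigenvalues in $[2/K,K/2]$, and $U_n=\{s:|s|\le6\ell\wedge(r_n/K)\}$,
\[
\sup_{U_n}|Q_n-Q_{H_0}|\le\eta_n\qquad\text{and}\qquad[\cC_n-\cC_0]_{U_n}\le\eta_n.
\]
\end{description}

This is a quantitative counterpart of Condition CRA. The number $\eta_n$ bounds the size of one observation in the localized criterion and the errors in its first two moments. In the canonical examples of Section \ref{sec:ex}, $\eta_n$ is of order $\ell^3n^{-1/3}$.

\begin{theorem}\label{thm:main}
Suppose Conditions G and BE hold, and that $\hat\theta_n$ and $\tilde\theta_n^*$ maximize $\hat M_n$ and $\tilde M_n^*$ over $\Theta$ to within $\eta_nr_n^{-2}$. Then
\begin{equation}\label{eq:BE}
\D(\nu_n,\nu_{H_0})\le C\ell^7\eta_n.
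\end{equation}
Moreover, outside an event of probability at most $1/n$, whenever $\tilde H_n\in\cH$ we have
\begin{equation}\label{eq:BEstar}
\D(\nu_n^*,\nu_{\tilde H_n})\le C\ell^7\eta_n
\end{equation}
and
\begin{equation}\label{eq:two}
c\|\tilde H_n-H_0\|-C\ell^7\eta_n\ \le\ \D(\nu_n^*,\nu_n)\ \le\ C\|\tilde H_n-H_0\|+C\ell^7\eta_n.
\end{equation}
\end{theorem}

Ties may be broken in any way, and the dimension affects only the constants. The passage from (\ref{eq:BE}) and (\ref{eq:BEstar}) to (\ref{eq:two}) uses the following result.

\begin{theorem}\label{thm:limit}
Suppose Condition G holds, and let $H,H'\in\cH$.\newline
(a) For every $a\in\R^d$, the laws of $S_H+a$ and $S_H$ are within $C|a|$ in total variation. The law $\nu_H$ has a Lebesgue density, and $\P[\dist(S_H,\partial A)\le\delta]\le C\delta$ for every convex $A$ and $\delta>0$.\newline
(b) $c\|H-H'\|\le\D(\nu_H,\nu_{H'})\le\TV(\nu_H,\nu_{H'})\le C\|H-H'\|$.
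\end{theorem}

Theorem 1 of CJN assumes Condition CRA, $\tilde H_n\to_\P H_0$, and maximization errors of order $o_\P(r_n^{-2})$. It concludes that $\nu_n$ converges weakly to $\nu_{H_0}$ and that $\nu_n^*$ does so in probability. Weak convergence to a law with a density is uniform over convex sets (Ranga Rao, 1962). Hence $\D(\nu_n^*,\nu_n)\to_\P0$ \emph{under the assumptions of CJN alone}. This covers cases where the Hilbert space condition of Cattaneo et al.\ (2026) fails. An example is $\gamma(s)=|s_1|+|s_2|$ with nondiagonal $H_0$, for which that space contains only additive functions.

\subsection{Estimation of $H_0$}

By (\ref{eq:two}), the accuracy of the bootstrap is that of $\tilde H_n$ until the level $\ell^7\eta_n$ is reached. The numerical derivative estimator of CJN has entries
\[
\tilde H^{\mathtt{ND}}_{ij}(\epsilon)=-\frac1{4\epsilon^2}\sum_{u,v\in\{-1,1\}}uv\,\hat M_n(\hat\theta_n+u\epsilon e_i+v\epsilon e_j),
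\]
where $e_1,\dots,e_d$ are the unit coordinate vectors.

\begin{theorem}\label{thm:rates}
In the canonical case, suppose the assumptions of Theorem \ref{thm:main} hold for all large $n$ with $\eta_n=K\ell^3n^{-1/3}$. Suppose $M_0(\theta)=\E[m_0(z,\theta)]$ has continuous derivatives up to order $k$ on $\Theta_0$, bounded by $K$. Let $\epsilon_n=n^{-1/(2k-1)}$.\newline
(a) If $k\in\{3,4\}$ and $\tilde H_n=\tilde H^{\mathtt{ND}}(\epsilon_n)$, then $\D(\nu_n^*,\nu_n)=O_\P(n^{-(k-2)/(2k-1)})$, uniformly over models satisfying these assumptions with the same constants.\newline
(b) If $k=5$ and $\tilde H_n=[4\tilde H^{\mathtt{ND}}(\epsilon_n)-\tilde H^{\mathtt{ND}}(2\epsilon_n)]/3$, then, for large $n$, $\D(\nu_n^*,\nu_n)\le C\ell^{10}n^{-1/3}$ with probability at least $1-1/n$. Also, if $\lambda\ne0$, $0<\alpha<1$, and $c^*_p$ is the bootstrap $p$-quantile of $\lambda^\top(\tilde\theta_n^*-\hat\theta_n)$, then
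\[
\Big|\P\big[\lambda^\top\hat\theta_n-c^*_{1-\alpha/2}\le\lambda^\top\theta_0\le\lambda^\top\hat\theta_n-c^*_{\alpha/2}\big]-(1-\alpha)\Big|\le C\ell^{10}n^{-1/3}.
\]
\end{theorem}

\subsection{Optimality}

The lower bounds hold already in the simplest maximum score model. Let $x$ be uniform on $[-1,1]$, let $y\in\{-1,1\}$ satisfy $\E[y|x]=\varphi(x)$, and let $m_0(z,\theta)=y\I(x+\theta\ge0)$ on $\Theta=[-1,1]$. Let $\mathcal P_k$ consist of the models in which $\varphi(0)=0$, $\varphi'\ge1/4$, and $\varphi$ has $k-1$ continuous derivatives bounded by one. Here $\theta_0=0$, $H_0=\varphi'(0)/2$, $\gamma(s)=|s|/2$, and $M_0(\theta)-M_0(0)\le-\theta^2/16$. By Section \ref{sec:ms}, the assumptions of Theorem \ref{thm:rates} hold on $\mathcal P_k$ with common constants.

\begin{theorem}\label{thm:lower}
For all large $n$, the following hold.\newline
(a) If $\varphi(x)=x/2$, there are two exact maximizers of $\hat M_n$ whose laws are at $\D$-distance at least $cn^{-1/3}$ from each other.\newline
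(b) Let $k\in\{3,4\}$ and let $\hat\theta_n$ be any exact maximizer. Every estimator $\hat\nu_n$ of $\nu_n$ satisfies
\[
\sup_{\mathcal P_k}\P\big[\D(\hat\nu_n,\nu_n)\ge cn^{-(k-2)/(2k-1)}\big]\ge c.
\]
\end{theorem}

By part (a), the power $n^{-1/3}$ in (\ref{eq:BE}) cannot be improved, even by changing the approximating law. By part (b), Theorem \ref{thm:rates}(a) is minimax optimal with no logarithmic loss. The case $k=4$, with step of order $n^{-1/7}$, is the implementation proposed in Section 3.1 of CJN.

\section{Examples}\label{sec:ex}

In this section, constants may depend on the model, and $n$ is large.

\subsection{Maximum Score}\label{sec:ms}

Code the outcome as $y\in\{-1,1\}$. The estimator of Manski (1975) has $m_0(z,\theta)=y\I(x_1+x_2^\top\theta\ge0)$. Let $v=x_1+x_2^\top\theta_0$ have conditional density $f(v|x_2)$, and set $\psi_j(v,x_2)=\E[y^j|v,x_2]f(v|x_2)$ for $j=1,2$. Assume that $\E|x_2|^3<\infty$ and that, for a bounded function $\dot\psi$,
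\begin{equation}\label{eq:prim}
|\psi_1(v,x_2)-v\dot\psi(x_2)|\le Cv^2,\qquad|\psi_2(v,x_2)-\psi_2(0,x_2)|\le C|v|,\qquad\psi_2\le C.
\end{equation}
Assume also that $\theta_0$ is an interior, well-separated maximizer of $M_0$, that $H_0=\E[\dot\psi(x_2)x_2x_2^\top]$ is positive definite, and that $\gamma(s)=\E[\psi_2(0,x_2)|x_2^\top s|]>0$ for $s\ne0$.

Half-spaces form a VC class, which gives BE(i) with $B_n=1$. The bound on $\psi_2$ gives BE(ii). With $\iota_s(u)=\I(u+x_2^\top s\ge0)-\I(u\ge0)$,
\[
Q_n(s)=r_n\E\!\int\iota_s(u)\psi_1(u/r_n,x_2)\,du,\qquad
\cC_n(s,t)=\E\!\int\iota_s(u)\iota_t(u)\psi_2(u/r_n,x_2)\,du-\frac{Q_n(s)Q_n(t)}n.
\]
Thus $|Q_n(s)-Q_{H_0}(s)|\le C|s|^3/r_n$, which together with separation gives BE(iii). Replacing $\psi_2(u/r_n,x_2)$ by $\psi_2(0,x_2)$ turns the first term of $\cC_n$ into $\cC_0$. It changes the increment between $s$ and $s'$ by at most $Cr_n^{-1}\E[|x_2^\top(s-s')||x_2^\top t|]$. The last term of $\cC_n$ has Lipschitz constant at most $C\ell^4/n$ on $U_n$. So Condition BE holds with $\eta_n=C\ell^3n^{-1/3}$, for every $d$.

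\subsection{Panel Maximum Score}

The estimator of Manski (1987) has the same criterion, with differenced regressors and $y\in\{-1,0,1\}$. The preceding calculation used only $|y|\le1$, so the same assumptions give the same $\eta_n$.

\subsection{Conditional Maximum Score}

Honor\'e and Kyriazidou (2000) multiply the panel criterion by $b_n^{-d}\mathsf k(w/b_n)$, where $w\in\R^d$, so that $q_n=b_n^d$. Let the kernel $\mathsf k$ be bounded and compactly supported, and suppose Condition CRA holds and $\E|x_2|^3<\infty$. Define $\psi_j(v,x_2,w)$ using the joint conditional density of $(v,w)$ given $x_2$. Suppose (\ref{eq:prim}) holds uniformly in $w$, with $\psi_1(v,x_2,w)-\psi_1(0,x_2,w)$ in place of $\psi_1$, and that $\dot\psi$ and $\psi_2(0,\cdot)$ are uniformly Lipschitz in $w$. Integrating the preceding formulas against $\mathsf k$ and $\mathsf k^2$ gives Condition BE with
\[
\eta_n=C\ell^3\big(r_n^{-1}+b_n+r_n|\partial M_n(\theta_0)/\partial\theta|\big).
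\]
The last term is the smoothing bias, which CRA(ii) requires to vanish.

\subsection{Empirical Risk Minimization}

For the threshold classifiers of Mohammadi and van de Geer (2005), the criterion is $\sum_{j=1}^d(-1)^{j+1}y\I(x\ge\theta_j)$ plus a term free of $\theta$. Suppose the optimal thresholds are distinct and form an interior, well-separated maximizer. Suppose also that each summand satisfies (\ref{eq:prim}) and the nondegeneracy conditions of Section \ref{sec:ms}. The local increments of different summands have disjoint supports, so the calculation applies term by term and gives $\eta_n=C\ell^3n^{-1/3}$.

\section{Conclusion}\label{sec:concl}

The reshaped bootstrap is as accurate as its Hessian estimator, down to a level of $n^{-1/3}$ up to logarithms. With three or four derivatives, no method has a better worst-case rate. Two limitations remain. The powers of $\log n$ in Theorems \ref{thm:main} and \ref{thm:rates}(b) have not been optimized, and we do not know whether they can be removed. In addition, the rates require the envelope and entropy bounds in Condition BE, which are stronger than those needed for consistency.

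\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

\emph{Gibbs averages.} Let $T\subset\R^d$ be finite and $\beta>0$. For $x\in\R^T$, let $\pi_x$ be the probability measure on $T$ with weights proportional to $e^{\beta x(s)}$. Write $\av\phi_x$ for the mean of $\phi(s_1,s_2,\dots)$ when $s_1,s_2,\dots$ are independent draws from $\pi_x$. For a function $h$ on $T$, abbreviate $h_i=h(s_i)$ and $h_{ij}=h_i-h_j$, and let $\|h\|$ be its maximum norm. There are three exceptions to this notation: $\gamma_{ij}=\gamma(s_i-s_j)$, $\rho_{ij}=|s_i-s_j|^{1/2}$, and, for the function $\kappa$ defined later, $\kappa_{ij}=\kappa(s_i-s_j)$.

If $\phi$ depends on $k$ draws, the derivative of $\av\phi_x$ in direction $h$ is $\beta\av{\phi\,(h_1+\dots+h_k-kh_{k+1})}_x$. Hence the directional derivatives of $F(x)=\av f_x$ satisfy
\begin{equation}\label{eq:der}
\begin{gathered}
F'(x)[h]=\frac\beta2\av{f_{12}h_{12}}_x,\qquad F''(x)[h]=\frac{\beta^2}2\av{f_{12}h_{12}(h_{13}+h_{23})}_x,\\
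|F'''(x)[h]|\le C\beta^3\|h\|^3\av{|f_{12}|}_x.
\end{gathered}
\end{equation}
Let $G$ and $U=U(s_1,\dots,s_k)$ be jointly Gaussian, centered, and independent of $V$. For nonrandom $\phi$, Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E\av{\phi U}_{V+\sigma G}=\beta\sigma\,\E\av{\phi\,\Cov(U,G_1+\dots+G_k-kG_{k+1})}_{V+\sigma G}.
\end{equation}
Covariances inside brackets are computed with the draws held fixed.

\emph{Second differences.} By Schoenberg's theorem $e^{-\gamma}$ is a characteristic function, and by homogeneity it is that of a symmetric $1$-stable law. Therefore $\gamma(s)=\int|u^\top s|\Lambda(du)$ for a finite measure $\Lambda$ on the unit sphere (Samorodnitsky and Taqqu, 1994, Theorem 2.4.3). In particular, $\gamma$ is a norm. For $\tau\ge0$, define
\[
L_\tau x(a)=\sum_{j=1}^d[2x(a)-x(a+\tau e_j)-x(a-\tau e_j)].
\]
With $w=a-b$, the identity $|p+q|+|p-q|=2\max(|p|,|q|)$ gives
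\begin{equation}\label{eq:kappa}
\begin{split}
\Cov\big(L_\tau\cG_0(a),\cG_0(a)-\cG_0(b)\big)
&=\sum_j\Big[\gamma(\tau e_j)+\gamma(w)-\frac{\gamma(w+\tau e_j)+\gamma(w-\tau e_j)}2\Big]\\
&=\sum_j\int\min(\tau|u_j|,|u^\top w|)\,\Lambda(du)=:\kappa_\tau(w).
\end{split}
\end{equation}
The function $\kappa_\tau$ is even and subadditive, and $0\le\kappa_\tau(w)\le C\min(\tau,|w|)$. Since $\sum_j|u_j|\ge1$, also $\kappa_\tau(w)\ge\gamma(w)$ when $|w|\le\tau$.

\emph{Growth.} By scaling, $\E\sup_{|s|\le2^i}|\cG_0(s)|\le C2^{i/2}$. So $N_0=\sup_s|\cG_0(s)|/(1+|s|)$ has finite mean, and therefore Gaussian tails. Consider a drift
\begin{equation}\label{eq:drift}
\mu(s)=Q_H(s)+b^\top s,\qquad H\in\cH,\quad|b|\le K.
\end{equation}
Then $\mu(s)+\cG_0(s)\le-1-|s|$ for $|s|\ge C(1+N_0)$. A maximizer $S_\mu$ thus exists and satisfies $|S_\mu|\le C(1+N_0)$. It is almost surely unique because all increments have positive variance (Kim and Pollard, 1990, Lemma 2.6).

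\subsection{Proof of Theorem \ref{thm:limit}}

Take $\beta\ge1$, $T=\beta^{-1}\mathbb Z^d\cap\{|s|\le\beta\}$, and $X=\mu+\cG_0$ with $\mu$ as in (\ref{eq:drift}). Since $X(0)=0$ and $|T|e^{-\beta}\le C$, the growth bound gives $\av{(1+|s_1|)^5}_X\le C(1+N_0)^5$. As $\beta\to\infty$ we have $\beta^{-1}\log|T|\to0$, so $\pi_X$ converges weakly to the point mass at $S_\mu$, almost surely. Consequently $\av f_X\to f(S_\mu)$ in $L_1$ for continuous $f$ of at most cubic growth.

Apply (\ref{eq:ibp}) with $\phi=(1+|s_1|)^4$ and $U=L_\tau\cG_0(s_1)$, where $\tau=2|s_1|$. By (\ref{eq:kappa}), the covariance is nonnegative, and it is at least $\gamma_{12}$ when $|s_2|\le|s_1|$. Since $|U|\le CN_0(1+|s_1|)$, symmetry between the two draws yields
\begin{equation}\label{eq:basic}
\beta\,\E\av{(1+|s_1|\vee|s_2|)^4\gamma_{12}}_X\le C.
\end{equation}
Let $\mu'$ be a second drift, with parameters $(H',b')$. Put $g=\mu'-\mu$ and $\epsilon=\|H'-H\|+|b'-b|$, so that $|g_{12}|\le C\epsilon(1+|s_1|\vee|s_2|)\gamma_{12}$. Differentiate along $\mu+ug$, $0\le u\le1$, use (\ref{eq:der}) and (\ref{eq:basic}), and let $\beta\to\infty$. This gives
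\begin{equation}\label{eq:wtv}
|\E f(S_{\mu'})-\E f(S_\mu)|\le C\epsilon\qquad\text{for continuous $f$ with }|f(s)|\le(1+|s|)^3,
\end{equation}
which proves the upper bound in (b).

\emph{Part (a).} By stationarity of increments, $S_H+a$ has the law of $S_\mu$ with $b=Ha$. So (\ref{eq:wtv}) gives the first claim for $|a|\le1$, and the claim is trivial otherwise. It follows that $\nu_H$ is the total variation limit of its convolutions with shrinking smooth kernels, so it has a density.

Let $A^\delta=\{s:\dist(s,A)\le\delta\}$. If $\dist(s,\partial A)\le\delta$, then $s\in A^\delta$. A supporting hyperplane at the nearest boundary point shows that $s+a\notin A^\delta$ for one of the $2d$ vectors $a=\pm3\sqrt d\,\delta e_j$. Put $E_a=A^\delta-[0,\infty)a$. Then $s\in E_a$ and, by convexity, $s+a\notin E_a$. Since $E_a-a\subseteq E_a$,
\[
\P[\dist(S_H,\partial A)\le\delta]\le\sum_a\big(\P[S_H\in E_a]-\P[S_H+a\in E_a]\big)\le C\delta.
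\]

\emph{Lower bound in (b).} Let $\Gamma=H'-H$, $g(s)=-s^\top\Gamma s/2$, and $X=Q_H+ug+\cG_0$. For a standard normal vector $Z$ and smooth $\Psi$, $\E|\Psi(Z)-\E\Psi(Z)|\le\sqrt{\pi/2}\,\E|\nabla\Psi(Z)|$ (Pisier, 1986). On $T$, write $\cG_0$ as a linear function of such a $Z$. By (\ref{eq:der}), the gradient of $\av g_X$ has norm at most $\beta\av{|g_{12}|\gamma_{12}^{1/2}}_X/2$. The Cauchy--Schwarz inequality and (\ref{eq:basic}) give
\[
\big(\E|\av g_X-\E\av g_X|\big)^2\le C\beta\,\E\av{g_{12}^2}_X=2C\frac d{du}\E\av g_X.
\]
Integrating and letting $\beta\to\infty$,
\[
\E g(S_{H'})-\E g(S_H)\ge c\int_0^1\big(\E|g(S_{H+u\Gamma})-\E g(S_{H+u\Gamma})|\big)^2du\ge c\|\Gamma\|^2.
\]
For the last step, note that the mean absolute deviation of $S_H^\top\Gamma S_H$ is continuous on the compact set $\cH\times\{\Gamma=\Gamma^\top:\|\Gamma\|=1\}$ by (\ref{eq:wtv}), and positive there by (a).

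Diagonalizing $\Gamma$, we find a unit vector $v$ with $|\E(v^\top S_{H'})^2-\E(v^\top S_H)^2|\ge c\|\Gamma\|$. Write
\[
(v^\top s)^2=\int_0^{R^2}\I((v^\top s)^2>y)\,dy+((v^\top s)^2-R^2)_+.
\]
The last term is at most $|s|^3/R$. So (\ref{eq:wtv}) gives $c\|\Gamma\|\le R^2\D(\nu_H,\nu_{H'})+C\|\Gamma\|/R$, and it remains to take $R$ large. \qed

\subsection{A Berry--Esseen Bound on a Grid}

Let $n^{-1/3}\le\eta\le\ell^{-4}$ and $\varepsilon=\eta/\ell^2$. Let $T$ and $T^+$ be the sets of points of $\eta^2\mathbb Z^d$ with norm at most $\ell$ and $5\ell$, respectively. Call a random vector $\hat s$ a \emph{near-maximizer} of a process $X$ on $T$ if there is a random $\hat t\in T$ such that, with probability at least $1-1/n$,
\[
|\hat t-\hat s|\le\eta\qquad\text{and}\qquad X(\hat t)\ge\max_TX-\ell\eta.
\]

\begin{proposition}\label{prop:grid}
Suppose Condition G holds. Let $\xi,\xi^{(1)},\dots,\xi^{(n)}$ be i.i.d.\ centered random functions on $T^+$ with $\xi(0)=0$ and $\|\xi\|\le\varepsilon$. Suppose $\cC(s,t)=n\E[\xi(s)\xi(t)]$ satisfies $[\cC-\cC_0]_{T^+}\le\eta$. Let $H\in\cH$, and let $\mu^0$ be nonrandom with $\max_T|\mu^0-Q_H|\le\eta$. Then the law of any near-maximizer of $\mu^0+\sum_i\xi^{(i)}$ is within $C\ell^4\eta$ of $\nu_H$ in the distance $\D$.
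\end{proposition}

In the proof we may assume that $n$ is large. Set $\beta=1/\eta$. Then $\log|T^+|\le C\ell$, and $1/2\le\pi_{x+h}/\pi_x\le2$ whenever $\|h\|\le\varepsilon$. For random variables $N,U\ge0$ with $\|U\|_{L_2}\le n^3$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E[NU]\le\|N\|_{L_\ell}(\E U)^{1-2/\ell}\|U\|_{L_2}^{2/\ell}\le C\|N\|_{L_\ell}(\E U+n^{-3}).
\end{equation}

Let $\tau$ range over the $O(\ell)$ numbers $2^i\eta^2\le4\ell$, $i\ge0$. For $a\in T$, define
\[
x^\sharp(a)=\sum_\tau\tau^{-1/2}L_\tau x(a),\qquad\kappa=\sum_\tau\tau^{-1/2}\kappa_\tau.
\]
By the properties of $\kappa_\tau$, the function $\kappa(a-b)$ is a metric on $T$, and
\begin{equation}\label{eq:metric}
c|a-b|^{1/2}\le\kappa(a-b)\le C|a-b|^{1/2}.
\end{equation}
The lower bound comes from a single $\tau$ between $|a-b|$ and $2|a-b|$.

Let $G$ be a centered Gaussian process on $T^+$ whose covariance is a convex combination of $\cC$ and $\cC_0$. The covariance of $G(a)-G(b)$ with any increment of $G$ is within $2\eta|a-b|^{1/2}$ of its value under $\cC_0$. Distinct grid points satisfy $|a-b|^{1/2}\ge\eta$. Hence
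\begin{equation}\label{eq:cov}
\begin{gathered}
\Var(G(a)-G(b))\le C|a-b|,\qquad\Var G^\sharp(a)\le C\ell^2,\\
|\Cov(G^\sharp(a),G(a)-G(b))-\kappa(a-b)|\le C\ell\eta.
\end{gathered}
\end{equation}
The same bounds hold for $\sqrt n\,\xi$.

Call $X$ \emph{admissible} if it is a sum of independent terms
\[
X=\mu+\sum_{i\le j}\xi^{(i)}+\sigma_0G^\circ+\sigma G,\qquad\tfrac12\le j/n+\sigma_0^2+\sigma^2\le1,
\]
where $\mu$ is nonrandom and $G^\circ$ is a copy of $G$. In the next three lemmas, $\omega:T\to[1,n]$ is a nonrandom weight and $\Omega_X=\E\av\omega_X$. Put $\rho_*=\min(\rho_{12},\rho_{13},\rho_{23})$.

\begin{lemma}\label{lem:ties}
If $X$ is admissible, then
\[
\E\av{\omega_1\rho_{12}}_X\le C\ell^{3/2}\eta\,\Omega_X\qquad\text{and}\qquad\sigma\,\E\av{\omega_1\rho_{12}\rho_*}_X\le C\ell^3\eta^2\,\Omega_X.
\]
\end{lemma}

\begin{proof}
Let $Z=X-\mu$. We have $|\xi^\sharp|\le C\varepsilon/\eta\le C$. So (\ref{eq:cov}) and Bernstein's inequality show that $\max_T|Z^\sharp|$ and $\max_T|G^\sharp|$ have $L_\ell$-norm at most $C\ell^{3/2}$. By (\ref{eq:holder}),
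\begin{equation}\label{eq:up}
\E\av{\omega Z^\sharp}_X\le C\ell^{3/2}\Omega_X.
\end{equation}
We now bound the left side from below, one summand at a time. Fix $i\le j$, and write $\xi=\xi^{(i)}$ and $Y=X-\xi$. Then
\[
\frac{\pi_X(a)}{\pi_Y(a)}=\frac1{\av{e^{-\beta(\xi(a)-\xi)}}_Y}=1+\beta\av{\xi(a)-\xi}_Y+O\big(\beta^2\av{(\xi(a)-\xi)^2}_Y\big).
\]
Multiply by $\pi_Y(a)\omega(a)\xi^\sharp(a)$, sum over $a$, and take expectations. The first term vanishes because $\xi$ is centered and independent of $Y$. For the other two, (\ref{eq:metric}), (\ref{eq:cov}), and the Cauchy--Schwarz inequality give
\begin{align*}
n\E[\xi^\sharp(a)(\xi(a)-\xi(b))]&\ge c|a-b|^{1/2}-C\ell\eta,\\
n\E[|\xi^\sharp(a)|(\xi(a)-\xi(b))^2]&\le C\ell\varepsilon|a-b|^{1/2}.
\end{align*}
Since $\beta\ell\varepsilon=1/\ell$, the remainder is absorbed by the main term. As $\pi_Y$ and $\pi_X$ are comparable,
\[
\E\av{\omega\xi^\sharp}_X\ge n^{-1}\big(c\beta\,\E\av{\omega_1\rho_{12}}_X-C\ell\,\Omega_X\big).
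\]
By (\ref{eq:ibp}) and (\ref{eq:cov}), the Gaussian part of $Z$ satisfies the same bound with $\sigma_0^2+\sigma^2$ in place of $n^{-1}$. Summing and comparing with (\ref{eq:up}) proves the first claim.

Next apply (\ref{eq:ibp}) with $\phi=\omega_1\kappa_{12}$ and $U=G_1^\sharp+G_2^\sharp$. We have $G_1+G_2-2G_3=2G_{13}-G_{12}=2G_{23}-G_{21}$. By (\ref{eq:cov}), its covariance with $U$ is $2(\kappa_{13}+\kappa_{23}-\kappa_{12})+O(\ell\eta)$. So (\ref{eq:holder}) and the first claim give
\[
\beta\sigma\,\E\av{\omega_1\kappa_{12}(\kappa_{13}+\kappa_{23}-\kappa_{12})}_X\le C\ell^{3/2}\big(\E\av{\omega_1\kappa_{12}}_X+n^{-3}\big)\le C\ell^3\eta\,\Omega_X.
\]
Average the left side over the exchange of $s_2$ and $s_3$. The factor multiplying $\omega_1$ becomes
\[
\tfrac12\big[\kappa_{23}(\kappa_{12}+\kappa_{13})-(\kappa_{12}-\kappa_{13})^2\big]\ge\kappa_{23}\min(\kappa_{12},\kappa_{13})\ge c\rho_{12}\rho_*.
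\]
The first inequality uses $|\kappa_{12}-\kappa_{13}|\le\kappa_{23}$. The second holds because the product of two sides of a triangle is at least half the product of its shortest and longest sides.
\end{proof}

From now on, $F(x)=\av f_x$, where $f:T\to[0,1]$ satisfies
\begin{equation}\label{eq:f}
|f(a)-f(b)|\le\omega(a)|a-b|^{1/2}\qquad\text{for all }a,b\in T.
\end{equation}
Given $s_1,s_2,s_3$, consider a quadratic form in $h$ written as $\Phi(h)=\sum c_{ijkl}h_{ij}h_{kl}$, with indices in $\{1,2,3\}$. We call $|\Phi|=\sum|c_{ijkl}|\rho_{ij}$ the size of this representation.

\begin{lemma}\label{lem:second}
Let $X$ be admissible with $\sigma^2\ge1/(2n)$. There is such a form $\Phi$, with coefficients depending on $(s_1,s_2,s_3,G)$, for which
\begin{equation}\label{eq:rep}
\E F''(x+\sigma G)[h]=\E\av{f_{12}\Phi(h)}_{x+\sigma G}\qquad\text{for all }x,h\in\R^T.
\end{equation}
Moreover, $\av{|f_{12}||\Phi|}_X$ has mean at most $C\ell^3\Omega_X/\sigma$ and $L_2$-norm at most $n^3$.
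\end{lemma}

\begin{proof}
Set $\Phi=0$ if $s_1=s_2$. Otherwise, let $\lambda=\Cov(G_{12},G_{13}+G_{23})/\gamma_{12}$ and
\[
\Phi(h)=\frac\beta{2\sigma}\frac{G_{12}}{\gamma_{12}}h_{12}^2+\frac{\beta^2}2\big[h_{12}(h_{13}+h_{23})-\lambda h_{12}^2\big].
\]
By (\ref{eq:ibp}) with $\phi=f_{12}h_{12}^2/\gamma_{12}$ and $U=G_{12}$, the contributions of the first and last terms to the right side of (\ref{eq:rep}) cancel. So (\ref{eq:rep}) follows from (\ref{eq:der}).

Under $\cC_0$, the value of $\lambda$ is $\lambda_0=(\gamma_{13}-\gamma_{23})/\gamma_{12}$. In general $|\lambda-\lambda_0|\le C\eta/\rho_{12}$, so $(\lambda-\lambda_0)h_{12}^2$ has size at most $C\eta$. With $\lambda_0$ in place of $\lambda$, the square bracket can be written in three ways:
\[
h_{12}(h_{13}+h_{23})-\lambda_0h_{12}^2=2h_{13}h_{12}-(1+\lambda_0)h_{12}^2=2h_{23}h_{12}+(1-\lambda_0)h_{12}^2.
\]
Since $\gamma$ is a norm, $|\lambda_0|\le1$. The Cauchy--Schwarz inequality for increments of $\cG_0$ gives $|1+\lambda_0|\le C\rho_{13}/\rho_{12}$ and $|1-\lambda_0|\le C\rho_{23}/\rho_{12}$. The three representations therefore have sizes at most $C\rho_{12}$, $C\rho_{13}$, and $C\rho_{23}$. Choosing the best one,
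\[
|\Phi|\le C\frac\beta\sigma\max_{a\ne b}\frac{|G(a)-G(b)|}{|a-b|^{1/2}}+C\beta^2(\rho_*+\eta).
\]
The maximum has $L_\ell$-norm at most $C\ell^{1/2}$, which gives the $L_2$ bound. The bound on the mean follows from (\ref{eq:f}), (\ref{eq:holder}), and Lemma \ref{lem:ties}.
\end{proof}

Let $\zeta,\zeta^{(1)},\dots,\zeta^{(n)}$ be independent centered Gaussian processes with covariance $\cC/n$, independent of the $\xi^{(i)}$, and put
\[
Z^k=\sum_{i\le n-k}\xi^{(i)}+\sum_{i\le k}\zeta^{(i)}.
\]
Let $\cX$ be the family of processes $\mu+Z$ in which $\mu$ is nonrandom with $\max_T|\mu-Q_H|\le2\ell^2\eta$, and $Z$ is either one of $Z^0,\dots,Z^n$ or centered Gaussian with covariance $(1-u)\cC+u\cC_0$, $0\le u\le1$. All its members are admissible.

\begin{lemma}\label{lem:compare}
If $\Omega\ge\sup_{X\in\cX}\Omega_X$, then $|\E F(X)-\E F(X')|\le C\ell^4\eta\,\Omega$ for all $X,X'\in\cX$.
\end{lemma}

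\begin{proof}
\emph{Changing the drift.} Move along the segment between two permitted drifts. By (\ref{eq:der}), (\ref{eq:f}), and Lemma \ref{lem:ties}, the derivative of $\E F$ is bounded in absolute value by $C\beta\ell^2\eta\cdot\ell^{3/2}\eta\,\Omega\le C\ell^4\eta\,\Omega$.

\emph{Changing the Gaussian covariance.} Along the Gaussian members of $\cX$,
\[
\frac d{du}\E F(X)=\frac12\sum_{a,b}(\cC_0-\cC)(a,b)\,\E\,\partial_a\partial_bF(X).
\]
Represent the expected Hessian by (\ref{eq:rep}) with $\sigma=1$. Pairing a product $h_{ij}h_{kl}$ with $\cC_0-\cC$ gives at most $2\eta\rho_{ij}$ in absolute value. So the derivative is bounded by $\eta\,\E\av{|f_{12}||\Phi|}_X\le C\ell^3\eta\,\Omega$.

\emph{Replacing one summand.} It remains to show that, for $0\le k<n$,
\begin{equation}\label{eq:step}
|\E F(\mu+Z^k)-\E F(\mu+Z^{k+1})|\le C\ell^{3/2}\eta\,\Omega/(k+1),
\end{equation}
because these bounds sum to at most $C\ell^{5/2}\eta\,\Omega$. Let $Y=\mu+Z^k-\xi^{(n-k)}$. It is admissible, and $\Omega_Y\le2\Omega$. Expand $F(Y+\xi)$ and $F(Y+\zeta)$ around $Y$ with integral remainder. The terms of order at most two have equal means. Since $\Var\zeta(s)\le C\ell/n$ and $\varepsilon\ge n^{-1/3}\ell^{-2}$, the event $\|\zeta\|>\varepsilon$ contributes at most $n^{-2}$ to the remainder. It therefore suffices to bound
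\[
J=\E F'''(Y+vh)[h],\qquad0\le v\le1,
\]
for $h=\xi$ and $h=\zeta\I(\|\zeta\|\le\varepsilon)$. In both cases $h$ is independent of $Y$, $\|h\|\le\varepsilon$, and $\cC-n\E[hh^\top]$ is positive semidefinite. These properties persist when $h$ is replaced by its conditional expectation given a finite partition of its range. By approximation, we may thus assume that $h$ takes finitely many values $h^j$, with probabilities $p_j$.

For $k=0$, (\ref{eq:der}) and Lemma \ref{lem:ties} give $|J|\le C\E\av{|f_{12}|}_Y\le C\ell^{3/2}\eta\,\Omega$.

For $k\ge1$, let $\sigma^2=k/(2n)$. The Gaussian part of $Y$ has covariance $2\sigma^2\cC$, so we can write
\[
Y=V+\sigma G,\qquad V=V^\circ+\sigma\sum_j\sqrt{np_j}\,w_jh^j.
\]
Here $G$ has covariance $\cC$, the $w_j$ are standard normal, and $V^\circ,G,w_1,w_2,\dots$ are independent. Integration by parts in $w_j$, followed by (\ref{eq:rep}) conditionally on $V^\circ$ and the $w$'s, gives
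\[
\sigma\sqrt{np_j}\,\E F'''(Y+vh^j)[h^j]=\E\big[w_jF''(Y+vh^j)[h^j]\big]=\E\big[w_j\av{f_{12}\Phi(h^j)}_{Y+vh^j}\big].
\]
Define the linear map $W(\psi)=\sum_j\sqrt{np_j}\,w_j\psi(h^j)$, which makes sense pathwise for random $\psi$. Multiply the last display by $\sqrt{np_j}$, sum over $j$, and change the Gibbs measure back to $\pi_Y$. This yields
\begin{equation}\label{eq:J}
n\sigma J=\E\av{f_{12}W(\Phi R)}_Y,\qquad R(h)=e^{\beta v(h_1+h_2+h_3)}\av{e^{\beta vh}}_Y^{-3}.
\end{equation}

The function $\Phi R$ depends on the $w$'s, so we bound $W$ uniformly over a nonrandom class. Since $|1-e^{\beta vh}|\le1/4$,
\[
\av{e^{\beta vh}}_Y^{-3}=\sum_{m\ge0}\binom{m+2}2\sum_{t_1,\dots,t_m\in T}\ \prod_{i\le m}\pi_Y(t_i)\big(1-e^{\beta vh(t_i)}\big).
\]
Let $N_m$ be the maximum of $|W(\psi)|$ over the at most $|T|^{m+7}$ functions
\[
\psi(h)=\frac{h(a)-h(b)}{|a-b|^{1/2}}\,(h(a')-h(b'))\,e^{\beta v(h(s_1)+h(s_2)+h(s_3))}\prod_{i\le m}\big(1-e^{\beta vh(t_i)}\big),
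\]
where all points lie in $T$ and $a\ne b$. The weights $\prod_i\pi_Y(t_i)$ sum to one, so
\[
|W(\Phi R)|\le N|\Phi|,\qquad N=\sum_{m\ge0}\binom{m+2}2N_m.
\]
Each $W(\psi)$ is centered Gaussian with variance $n\E\psi(h)^2\le C\varepsilon^216^{-m}$. Hence $\|N_m\|_{L_\ell}\le C\varepsilon4^{-m}\sqrt{(m+7)\ell}$ and $\|N\|_{L_\ell}\le C\varepsilon\ell^{1/2}$. By (\ref{eq:J}), (\ref{eq:holder}), and Lemma \ref{lem:second},
\[
|J|\le\frac{C\varepsilon\ell^{7/2}\Omega}{n\sigma^2}\le\frac{C\ell^{3/2}\eta\,\Omega}k.
\]
This proves (\ref{eq:step}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grid}]
Let $\delta=\ell^4\eta$. We may assume that $\delta$ is smaller than any given constant. For convex $A$, the sets $A^\delta$ and $A^{-\delta}=\{s:\dist(s,A^c)>\delta\}$ are convex. Define
\[
f_A(s)=(1-\dist(s,A)/\delta)_+,\qquad\omega_A(s)=1+2\big(\delta\vee\dist(s,\partial A)\big)^{-1/2}.
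\]
This pair satisfies (\ref{eq:f}). Indeed, $|f_A(a)-f_A(b)|\le(|a-b|/\delta)^{1/2}$ always holds. If $\dist(a,\partial A)>2\delta$, then $f_A$ is also constant within distance $\dist(a,\partial A)/2$ of $a$.

With suprema over convex $A$ and $X\in\cX$, put
\[
\Omega=\sup\E\av{\omega_A}_X<\infty,\qquad\Delta=\sup|\E\pi_X(A)-\nu_H(A)|.
\]
The set $\{s:\dist(s,\partial A)\le y\}$ equals $A^y\setminus A^{-y}$. By Theorem \ref{thm:limit}(a), its $\E\pi_X$-measure is at most $Cy+2\Delta$. Integrating over the level sets of $\omega_A$ gives
\begin{equation}\label{eq:self}
\Omega\le C+C\delta^{-1/2}\Delta.
\end{equation}

Let $X^0\in\cX$ have drift within $\eta$ of $Q_H$, and let $\hat s$ be a near-maximizer of $X^0$ with grid point $\hat t$. For $I\subseteq T$, the process $X^I=X^0+\ell^2\eta\I_I$ belongs to $\cX$. If $\hat t\in I$ and $X^0(\hat t)\ge\max X^0-\ell\eta$, then $\pi_{X^I}(T\setminus I)\le|T|e^{\ell-\ell^2}\le1/n$. Thus
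\[
\P[\hat t\in I]\le\E\pi_{X^I}(I)+2/n.
\]
Use this with $I=T\cap A^{-\delta}$, on which $f_{A^{-\delta}}=1$, and with $I=T\setminus A^\delta$, on which $f_A=0$. Since $f_{A^{-\delta}}\le\I_A\le f_A$, Lemma \ref{lem:compare} gives, for every $X\in\cX$,
\begin{equation}\label{eq:sand}
\P[\hat s\in A^{-2\delta}]-C\delta\Omega\le\E\pi_X(A)\le\P[\hat s\in A^{2\delta}]+C\delta\Omega.
\end{equation}

Now $S_H$ is a near-maximizer of $Q_H+\cG_0$ restricted to $T$. To see this, note that $|S_H|\le\ell/2$ with probability at least $1-1/(2n)$, by the growth bound. By scaling and a union bound, with probability at least $1-1/(2n)$ the oscillation of $\cG_0$ within distance $\sqrt d\,\eta^2$ of each point of $T$ is at most $C\ell^{1/2}\eta$. The corresponding oscillation of $Q_H$ is at most $C\ell\eta^2$. So the nearest grid point serves as $\hat t$.

Taking $\hat s=S_H$ in (\ref{eq:sand}) and using Theorem \ref{thm:limit}(a) gives $\Delta\le C\delta\Omega$. By (\ref{eq:self}), $\Omega\le C+C\delta^{1/2}\Omega$. Hence $\Omega\le C$ and $\Delta\le C\delta$. Finally, apply (\ref{eq:sand}) to the given near-maximizer, with $A^{3\delta}$ and $A^{-3\delta}$ in place of $A$:
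\[
\nu_H(A^{-3\delta})-C\delta\le\P[\hat s\in A]\le\nu_H(A^{3\delta})+C\delta.
\]
Another application of Theorem \ref{thm:limit}(a) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume that $n$ is large and $\ell^7\eta_n\le1$. Then $r_n\ge\ell^7$, so $U_n=\{|s|\le6\ell\}$. We apply Proposition \ref{prop:grid} with $\eta=\ell^3\eta_n$.

Let $P$ be the law of $z$ and $P_n$ the empirical measure. We use the following standard bound, valid for any $P$. Suppose a class of functions is bounded by $b$ and has uniform $L_2$ covering numbers at most $(C/\epsilon)^C$ at radius $\epsilon b$. Then, with probability at least $1-n^{-2}$, all its members satisfy
\begin{equation}\label{eq:tal}
n|(P_n-P)g|\le C\big(\sqrt{\ell\,nPg^2}+\ell b\big).
\end{equation}
This follows by applying the inequality of Talagrand (1996) and the maximal inequality of Chernozhukov, Chetverikov, and Kato (2014, Corollary 5.1) to the $O(\ell)$ subclasses $\{nPg^2\le2^ib^2\}$.

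For $\theta_0+s/r_n\in\Theta$ and $|t|\le r_n/K$, put
\[
g_{s,t}=\frac{q_n}{r_n}[m_n(\cdot,\theta_0+s/r_n)-m_n(\cdot,\theta_0+t/r_n)].
\]
Then $|g_{s,t}|\le2\eta_n$, $nPg_{s,t}^2\le K(|s-t|\wedge r_n)$, and $\hat G_n(s)-\hat G_n(t)=n(P_n-P)g_{s,t}$. Apply (\ref{eq:tal}) to these functions and to their pairwise products. On an event $\mathcal E$ of probability at least $1-2n^{-2}$, for all such indices,
\begin{align}
|\hat G_n(s)-\hat G_n(t)|&\le C\big(\sqrt{\ell(|s-t|\wedge r_n)}+\ell\eta_n\big),\label{eq:mod}\\
n|(P_n-P)(g_{s,t}g_{s',t'})|&\le C\eta_n\big(\sqrt{\ell(|s-t|\wedge r_n)}+\ell\eta_n\big).\label{eq:prod}
\end{align}

\textit{Proof of (\ref{eq:BE}).} The vector $\hat s=r_n(\hat\theta_n-\theta_0)$ maximizes $\hat G_n+Q_n$ to within $\eta_n$, and this process vanishes at zero. On $\mathcal E$, BE(iii) and (\ref{eq:mod}) show that the process is below $-1$ for $|s|\ge\ell/2$. So $|\hat s|<\ell/2$. By (\ref{eq:mod}) and BE(iv), its value at the grid point nearest $\hat s$ is within $C(\ell^{1/2}\eta+\ell\eta_n+\ell\eta^2)\le\ell\eta$ of the supremum. Thus $\hat s$ is a near-maximizer. Proposition \ref{prop:grid} applies with $\mu^0=Q_n$ and $\xi^{(i)}(s)=g_{s,0}(z_i)-Pg_{s,0}$, because $\|\xi\|\le4\eta_n\le\varepsilon$.

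\textit{Proof of (\ref{eq:BEstar}).} Fix a sample in $\mathcal E$ with $\tilde H_n\in\cH$, and let $z_1^*,\dots,z_n^*$ be the bootstrap draws. Then
\[
r_n^2[\tilde M_n^*(\hat\theta_n+s/r_n)-\tilde M_n^*(\hat\theta_n)]=Q_{\tilde H_n}(s)+\sum_i\xi^{(i)}(s),\qquad\xi^{(i)}(s)=g_{\hat s+s,\hat s}(z_i^*)-P_ng_{\hat s+s,\hat s}.
\]
By (\ref{eq:prod}), $nP_ng_{s,t}^2\le C((|s-t|\wedge r_n)+\ell\eta_n^2)$. So (\ref{eq:tal}), applied under $P_n$, shows that the bootstrap process satisfies (\ref{eq:mod}) with conditional probability at least $1-n^{-2}$. As before, $r_n(\tilde\theta_n^*-\hat\theta_n)$ is a near-maximizer, and $\|\xi\|\le\varepsilon$.

It remains to check the covariance condition. For $s\ne s'$ and $t$ in $T^+$, let $g=g_{\hat s+s,\hat s+s'}$ and $g'=g_{\hat s+t,\hat s}$. The bootstrap kernel satisfies $\cC(s,t)-\cC(s',t)=n\Cov_{P_n}(g,g')$. By (\ref{eq:mod}) and (\ref{eq:prod}),
\begin{align*}
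n|\Cov_{P_n}(g,g')-\Cov_P(g,g')|&\le n|(P_n-P)(gg')|+n|(P_n-P)g||P_ng'|+n|Pg||(P_n-P)g'|\\
&\le C\ell\eta_n|s-s'|^{1/2}.
\end{align*}
Here we used $|P_ng'|\le2\eta_n$, $|Pg|\le C(|s-s'|/n)^{1/2}$, and $n^{-1/2}\le\eta_n\le|s-s'|^{1/2}$. By BE(iv) and the stationary increments of $\cG_0$, $n\Cov_P(g,g')$ is within $2\eta_n|s-s'|^{1/2}$ of $\cC_0(s,t)-\cC_0(s',t)$. Hence $[\cC-\cC_0]_{T^+}\le\eta$, and Proposition \ref{prop:grid} gives (\ref{eq:BEstar}).

Finally, (\ref{eq:two}) follows from (\ref{eq:BE}), (\ref{eq:BEstar}), and Theorem \ref{thm:limit}(b). \qed

\subsection{Proof of Theorem \ref{thm:rates}}

Work on $\mathcal E$, and split $\hat M_n$ into $M_0$ and $\hat M_n-M_0$. By Taylor's theorem and $|\hat s|\le\ell$, the contribution of $M_0$ to $\tilde H_n$ is $H_0+O(\epsilon_n^{k-2}+\ell/r_n)$. When $k=5$, this uses the cancellation of the $\epsilon_n^2$ terms in the two numerical derivatives.

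The other contribution is $(r_n\epsilon_n)^{-2}$ times a fixed linear combination of the values $\hat G_n(\hat s+r_n\epsilon_nv)$, for finitely many fixed vectors $v$. By (\ref{eq:mod}), each value equals $\hat G_n(r_n\epsilon_nv)+O(\ell)$. The variable $\hat G_n(r_n\epsilon_nv)$ has mean zero and variance $O(r_n\epsilon_n)$, and it is $O(\sqrt{\ell r_n\epsilon_n})$ on $\mathcal E$. Since $(r_n\epsilon_n)^{-3/2}=\epsilon_n^{k-2}$, we obtain $\|\tilde H_n-H_0\|=O_\P(\epsilon_n^{k-2})$ for $k\in\{3,4\}$. For $k=5$, we obtain $\|\tilde H_n-H_0\|\le C\ell n^{-1/3}$ on $\mathcal E$. The bounds on $\D(\nu_n^*,\nu_n)$ now follow from (\ref{eq:two}).

For the coverage claim, let $c_p$ be the $p$-quantile of $\lambda^\top S_{H_0}$, taken to be $-\infty$ for $p\le0$ and $+\infty$ for $p\ge1$. This variable has a continuous distribution function by Theorem \ref{thm:limit}. With $\delta=C\ell^{10}n^{-1/3}$, we have $\D(\nu_n^*,\nu_{H_0})\le\delta$ on $\mathcal E$, and so $c_{p-\delta}\le r_nc_p^*\le c_{p+\delta}$. Apply (\ref{eq:BE}) at these nonrandom endpoints. \qed

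\subsection{Proof of Theorem \ref{thm:lower}}

\emph{Part (a).} Let $U_+$ and $U_-$ be the maxima of $n[\hat M_n(\theta)-\hat M_n(0)]$ over $\theta>0$ and $\theta\le0$. Let one estimator choose a positive maximizer whenever possible, and the other a nonpositive one. Their probabilities of being positive differ by $\P[U_+=U_-]$.

Condition on the number $j$ of negative $x_i$. With probability at least $3/4$, $|j-n/2|\le\sqrt n$, and we consider only such $j$. The variables $U_+$ and $U_-$ are conditionally independent with laws $\lambda_j$ and $\lambda_{n-j}$, where $\lambda_j$ is the law of the nonnegative integer
\[
\max_{0\le t\le1}\sum_{i\le j}\chi_i\I(u_i\le t).
\]
Here the pairs $(u_i,\chi_i)$ are i.i.d., $u_i$ is uniform on $[0,1]$, $\chi_i\in\{-1,1\}$, and $\E[\chi_i|u_i]=-u_i/2$. The sum has mean $-jt^2/4$. By Kim and Pollard (1990, Lemma 4.1), it is at most $-jt^2/8+O_\P(j^{1/3})$ uniformly in $t$. So the maximum is $O_\P(n^{1/3})$, and it is attained in $[0,n^{-1/4}]$ with probability tending to one.

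The law of the maximum over that interval depends on $j$ only through the binomial number of $u_i$ falling in it. For $j$ and $n-j$, these counts have means differing by $O(n^{1/4})$ and standard deviations of order $n^{3/8}$. By Poisson approximation, their total variation distance tends to zero. Hence $\TV(\lambda_j,\lambda_{n-j})\to0$ uniformly in $j$. It follows that $\sum_{0\le i\le Cn^{1/3}}\min(\lambda_j(i),\lambda_{n-j}(i))\ge1/2$ for large $n$. The Cauchy--Schwarz inequality now gives $\sum_i\lambda_j(i)\lambda_{n-j}(i)\ge cn^{-1/3}$, as required.

\emph{Part (b).} Let $\epsilon=n^{-1/(2k-1)}$, and let $\psi$ be smooth, odd, and supported in $[-1,1]$, with $\psi'(0)=1$. For a small constant $c_0$, both $\varphi_0(x)=x/2$ and $\varphi_1(x)=x/2+c_0\epsilon^{k-1}\psi(x/\epsilon)$ define models in $\mathcal P_k$. The Kullback--Leibler divergence between the two samples is at most $Cn\epsilon^{2k-1}=C$. The two Hessians differ by $c_0\epsilon^{k-2}/2$. By Theorem \ref{thm:limit}(b) and (\ref{eq:BE}), the two laws $\nu_n$ are at $\D$-distance at least
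\[
c\epsilon^{k-2}-C\ell^{10}n^{-1/3}\ge c\epsilon^{k-2}/2,
\]
because $(k-2)/(2k-1)<1/3$. An estimator with error less than half this distance would identify the model. When the divergence is bounded, every test between the two models has maximal error probability bounded away from zero (Tsybakov, 2009, Theorem 2.2). \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abrevaya, J., and J. Huang (2005): ``On the Bootstrap of the Maximum Score Estimator,'' \emph{Econometrica}, 73.

Aurzada, F., and M. Helmer (2026): ``Persistence Probabilities of Fractional L\'evy Fields Indexed by Hyperbolic Space and Other Riemannian Manifolds,'' arXiv:2608.17463.

Belloni, A., E. X. Fang, and S. Shen (2024): ``Anti-Concentration Inequalities for the Difference of Maxima of Gaussian Random Vectors,'' arXiv:2408.13348.

Bolthausen, E. (1982): ``Exact Convergence Rates in Some Martingale Central Limit Theorems,'' \emph{Annals of Probability}, 10.

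Cattaneo, M. D., G. F. Cox, M. Jansson, and K. Nagasawa (2026): ``Continuity of the Distribution Function of the argmax of a Gaussian Process,'' arXiv:2501.13265.

Cattaneo, M. D., M. Jansson, and K. Nagasawa (2020): ``Bootstrap-Based Inference for Cube Root Asymptotics,'' \emph{Econometrica}, 88; arXiv:1704.08066.

Chatterjee, S. (2005): ``A Simple Invariance Theorem,'' arXiv:math/0508213.

Chernozhukov, V., D. Chetverikov, and K. Kato (2013): ``Gaussian Approximations and Multiplier Bootstrap for Maxima of Sums of High-Dimensional Random Vectors,'' \emph{Annals of Statistics}, 41.

Chernozhukov, V., D. Chetverikov, and K. Kato (2014): ``Gaussian Approximation of Suprema of Empirical Processes,'' \emph{Annals of Statistics}, 42.

Chernozhukov, V., D. Chetverikov, K. Kato, and Y. Koike (2026): ``Sharp High-Dimensional Gaussian Approximations over Rectangles without Covariance Restrictions,'' arXiv:2611.21474.

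Gao, Z., and W. Zhang (2026): ``Cubic-Root Gaussian Approximation under Unrestricted Covariance,'' arXiv:2608.30221.

Groeneboom, P. (1989): ``Brownian Motion with a Parabolic Drift and Airy Functions,'' \emph{Probability Theory and Related Fields}, 81.

Han, Q., and K. Kato (2022): ``Berry--Esseen Bounds for Chernoff-Type Nonstandard Asymptotics in Isotonic Regression,'' \emph{Annals of Applied Probability}, 32; arXiv:1910.09662.

Honor\'e, B. E., and E. Kyriazidou (2000): ``Panel Data Discrete Choice Models with Lagged Dependent Variables,'' \emph{Econometrica}, 68.

Imaizumi, M., and T. Otsu (2021): ``On Gaussian Approximation for M-Estimator,'' arXiv:2012.15678.

Kim, J., and D. Pollard (1990): ``Cube Root Asymptotics,'' \emph{Annals of Statistics}, 18.

Lopes, M. E. (2022): ``Central Limit Theorem and Bootstrap Approximation in High Dimensions: Near $1/\sqrt n$ Rates via Implicit Smoothing,'' \emph{Annals of Statistics}, 50.

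Lopes, M. E., and R. Masini (2026): ``High-Dimensional Gaussian and Bootstrap Approximation: Near $1/\sqrt n$ Rates with General Covariance,'' arXiv:2611.17923.

Manski, C. F. (1975): ``Maximum Score Estimation of the Stochastic Utility Model of Choice,'' \emph{Journal of Econometrics}, 3.

Manski, C. F. (1987): ``Semiparametric Analysis of Random Effects Linear Models from Binary Panel Data,'' \emph{Econometrica}, 55.

Mohammadi, L., and S. van de Geer (2005): ``Asymptotics in Empirical Risk Minimization,'' \emph{Journal of Machine Learning Research}, 6.

Pisier, G. (1986): ``Probabilistic Methods in the Geometry of Banach Spaces,'' in \emph{Probability and Analysis}, Lecture Notes in Mathematics 1206. Springer.

Ranga Rao, R. (1962): ``Relations between Weak and Uniform Convergence of Measures with Applications,'' \emph{Annals of Mathematical Statistics}, 33.

Samorodnitsky, G., and M. S. Taqqu (1994): \emph{Stable Non-Gaussian Random Processes}. Chapman and Hall.

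Seo, M. H., and T. Otsu (2018): ``Local M-Estimation with Discontinuous Criterion for Dependent and Limited Observations,'' \emph{Annals of Statistics}, 46.

Talagrand, M. (1996): ``New Concentration Inequalities in Product Spaces,'' \emph{Inventiones Mathematicae}, 126.

Talagrand, M. (2011): \emph{Mean Field Models for Spin Glasses}, Volume I. Springer.

Tsybakov, A. B. (2009): \emph{Introduction to Nonparametric Estimation}. Springer.

}
\end{document}
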